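\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\cc}{\mathcal C_{\omega_0}}
\newcommand{\HS}{\overline{\mathbb R^{n+1}_+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[The anisotropic capillary $L_p$-Minkowski problem]{Sharp Solvability Conditions for the Anisotropic Capillary $L_p$-Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\ge1$ and $n\ge2$, we determine exactly when the anisotropic capillary $L_p$-Minkowski problem in $\R^{n+1}_+$ is solvable for all data. The deciding geometric condition is convexity of the Gauss image of the capillary Wulff shape. When it holds, even weakly, we solve the problem for Borel measures. We also obtain $C^{2,\gamma}$ solutions for $C^\gamma$ data and all $p>-n-1$, assuming symmetry only if $1-n<p<n+1$ and $p\ne1$. When it fails and $p\ge1$, the solvable data are nowhere dense in $L^q$ for every $q<\infty$. In particular, the known existence theorems for the isotropic capillary problem with $p\geq1$ are false for every obtuse contact angle.
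\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Minkowski problem asks which measures on the sphere are surface area measures of convex bodies. It was solved by Minkowski, Aleksandrov, and Fenchel and Jessen, see \cite[Section 8.2]{Sch}. Its regularity theory is due to Lewy, Nirenberg, Pogorelov, Cheng and Yau, and Caffarelli. Lutwak \cite{Lut} introduced the $L_p$ version, which was solved for $p>1$ by Chou and Wang \cite{CW} and by Hug, Lutwak, Yang and Zhang \cite{HLYZ}. Xia \cite{Xia} treated the anisotropic problem.

For hypersurfaces meeting a hyperplane at a constant angle $\theta$, Mei, Wang and Weng solved the case $p=1$, $\theta\le\pi/2$ in \cite{MWW1}. In \cite{MWW2} they solved the case $p>1$, $\theta<\pi/2$, with even data if $p<n+1$, and left obtuse angles as an open problem. For acute angles, the even problem was extended to $p>-n-1$ in \cite{HI,HHI}, and a flow proof for $p=1$ was given in \cite{MW}. Ding, Gao, Li and Liu \cite{DGLL} formulated the anisotropic capillary problem and solved it for $p\ge1$ under a strict convexity condition, which corresponds to $\theta<\pi/2$. They proposed the removal of this condition, in both the isotropic and the anisotropic case, as a problem. We show that strictness can be dropped and that convexity cannot.

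Throughout, $n\ge2$ and $E=E_{n+1}$. We write $x=(x',x_{n+1})$ and identify $\R^n$ with the wall $\partial\R^{n+1}_+$. Let $\W$ be a smooth Wulff shape enclosing the origin. Its support function $F>0$ is extended $1$-homogeneously and satisfies $A_F=\nabla^2F+F\sigma>0$, where $\sigma$ is the round metric of $\Sn$. Fix $\omega_0\in(-F(E),F(-E))$. A hypersurface in $\HS$ with boundary on the wall and normal $\nu$ is \emph{$\omega_0$-capillary} \cite{JWXZ} if $\ip{DF(\nu)}{-E}=\omega_0$ along its boundary. The model is the capillary Wulff shape
\[
\cc=(\W+\omega_0E^F)\cap\HS ,
\]
where $E^F$ is $DF(E)/F(E)$, $E$ or $-DF(-E)/F(-E)$ according as $\omega_0$ is negative, zero or positive. The isotropic case is $\W=\Sn$, $\omega_0=-\cos\theta$.

Let $F^0$ be the dual norm of $F$. Let $G$ and $Q$ be the second and third derivatives of $\frac12(F^0)^2$ at $\hat\xi=\xi-\omega_0E^F$, and let $\mathring g$ be the metric induced by $G$ on $\cc$. The problem posed in \cite{DGLL} is
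\begin{equation}\label{P}
\left\{\begin{aligned}
\det\big(\mathring\nabla_{ij}\hat s-\tfrac12Q_{ijk}\mathring\nabla_k\hat s+\hat s\,\mathring g_{ij}\big)&=f\hat s^{p-1}&&\text{in }\cc,\\
\ip{\mathring\nabla\hat s}{E}&=\omega_0\hat s&&\text{on }\partial\cc .
\end{aligned}\right.
\end{equation}
A \emph{solution} is a function $\hat s\in C^2(\cc)$ satisfying \eqref{P} for which the matrix in \eqref{P} is positive definite. We require $\hat s>0$ if $p\ne1$. If $p=n+1$, then $f$ is replaced by $\eta f$, where the constant $\eta>0$ is also unknown. If $p=1$, a necessary condition is
\begin{equation}\label{bal}
\int_{\cc}G(\hat\xi)(\hat\xi,E_\alpha)f\,d\mu_F=0,\qquad \alpha=1,\dots,n,
\end{equation}
where $d\mu_F=F(\nu)\,d\mathcal H^n$. We call $f$ \emph{admissible} if it is smooth and positive and, when $p=1$, satisfies \eqref{bal}.

\begin{definition}
The Gauss image of $\cc$ and the cone over it are
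\[
\A=\{x\in\Sn:\partial_{n+1}F(x)\ge-\omega_0\},\qquad \Gamma=\{tx:t\ge0,\ x\in\A\}.
\]
We say that $\A$ is convex if $\Gamma$ is convex. Subgroups of $O(n)$ act on the first $n$ coordinates. A function is even if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$.
\end{definition}

The hypothesis of \cite{DGLL} is that the anisotropic second fundamental form $(\hat h_{\alpha\beta})$ of $\partial\cc\subset\cc$ is positive definite. By Lemma \ref{lem:conv}, $\A$ is convex exactly when $(\hat h_{\alpha\beta})\ge0$. In the isotropic case this means $\theta\le\pi/2$. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $p\ge1$.
\begin{enumerate}
\item Problem \eqref{P} has a solution for every admissible $f$ if and only if $\A$ is convex and $p\notin(1,n+1)$.
\item Let $F$ be even. Problem \eqref{P} has a solution for every even admissible $f$ if and only if $\A$ is convex.
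\end{enumerate}
\end{theorem}

The existence part holds with optimal regularity and for a larger range of $p$.

\begin{theorem}\label{thm:ex}
Let $\A$ be convex, $k\ge0$, $0<\gamma<1$, and let $f\in C^{k,\gamma}(\cc)$ be positive. Then \eqref{P} has a solution $\hat s\in C^{k+2,\gamma}(\cc)$ in each of the following cases.
\begin{enumerate}
\item $p=1$ and \eqref{bal} holds.
\item $p\ge n+1$.
\item $-n-1<p<n+1$, and $F$ and $f$ are invariant under a closed group $\G\subset O(n)$ that fixes no non-zero vector of $\R^n$. Here $\hat s$ can be taken $\G$-invariant.
\item $-n-1<p\le1-n$.
\end{enumerate}
For $p\ge1$ the solution is unique, up to horizontal translation if $p=1$ and up to dilation if $p=n+1$. The constant $\eta$ is unique.
\end{theorem}

This contains the existence and uniqueness results of \cite[Theorems 1.2 and 1.4]{DGLL}, where $f\in C^2$ and $(\hat h_{\alpha\beta})>0$. For $1<p<n+1$ it also removes their assumptions that $\omega_0\le0$ and that $\W$ is symmetric in the wall.

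The problem for Borel measures is posed in \cite{DGLL} as well. Up to the Gauss map and a fixed smooth positive weight, it reads as follows. Let $p\ge1$ and let $\mu$ be a finite Borel measure on $\A$. A \emph{generalized solution} is a generalized capillary body $K\ni0$ (Definition \ref{def:gen}) whose support function $h_K$ and surface area measure $S_K$ satisfy
\begin{equation}\label{Pm}
S_K|_{\A}=h_K^{p-1}\mu .
\end{equation}
Here $h_K^0=1$, and a factor $\eta>0$ is again allowed if $p=n+1$.

\begin{theorem}\label{thm:meas}
Let $\A$ be convex and $p\ge1$. A generalized solution exists if and only if
\begin{equation}\label{nondeg}
\mu(\{x:\ip wx>0\})>0\qquad\text{for all }w\in\HS\setminus\{0\}
\end{equation}
and, when $p=1$, $\int x'\,d\mu=0$. It is unique in the sense of Theorem \ref{thm:ex}.
\end{theorem}

Without convexity, solvability fails for most data.

\begin{theorem}\label{thm:non}
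Suppose that $\A$ is not convex, and let $p\ge1$ and $1\le q<\infty$. Among admissible functions, those for which \eqref{P} has a solution are nowhere dense in the $L^q$ topology. Some admissible functions do not even admit a generalized solution. If $F$ is even, both statements also hold among even admissible functions.
\end{theorem}

\begin{remark}\label{rk:lens}
The proof gives explicit examples. Let $\W=\Sn$, $p=1$, $\theta>\pi/2$ and $0<\varepsilon<\sin\theta$. Regard $f$ as a function of the normal. Then \eqref{P} has no solution if $f$ is sufficiently close in $L^1$ to the indicator function of $\{|x_1|>\varepsilon\}$. Such functions satisfy the elementary necessary condition $\int_\A x_{n+1}f\,d\sigma>0$, which says that the wetted region has positive area.
\end{remark}

The last theorem shows that the restrictions on $p$ in Theorems \ref{thm:main} and \ref{thm:ex} are needed.

\begin{theorem}\label{thm:sharp}
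\begin{enumerate}
\item Let $1<p<n+1$. For every $\W$ and $\omega_0$, there is an admissible $f$ for which \eqref{P} has no solution. If $\A$ is convex, the solvable data form a non-empty $L^1$-open subset of the admissible functions.
\item Let $p\le-n-1$, and let $\A$ be convex but not a hemisphere. There is an admissible $f$, which is even if $F$ is even, for which \eqref{P} has no solution.
\end{enumerate}
\end{theorem}

Part (2) contrasts with the closed problem, which is solvable for all smooth positive data when $p<-n-1$ \cite{GLW}.

\begin{remark}
If $\A$ is convex and is not a hemisphere, \eqref{P} becomes, in a suitable chart, a free boundary Monge--Amp\`ere equation of the type studied by Collins, Tong and Yau \cite{CTY} and by Collins and Firester \cite{CF}. The existence theorems of \cite{CF} cover $p=1$ and $-n-1<p<-n$, and give solutions of class $C^{1,\delta}$ up to the boundary. The link with optimal transport is used in those papers too. Our boundary regularity rests on the theorems of Caffarelli \cite{Ca4}, Chen, Liu and Wang \cite{CLW}, and Collins and Tong \cite{CT}. Theorem \ref{thm:non} is analogous to Caffarelli's example of a discontinuous optimal map onto a non-convex target \cite{Ca3}. Reflection in the wall is standard for $\theta=\pi/2$, see \cite{MWW2}.
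\end{remark}

\begin{remark}
The classification is complete for $p\ge1$, but not for $p<1$. There we do not treat non-convex $\A$, non-symmetric data with $1-n<p<1$, or a hemisphere $\A$ with $p\le-n-1$.
\end{remark}

\textbf{Organization of the paper.} Section \ref{s2} rewrites \eqref{P} on the sphere and states the results that we quote. Section \ref{s3} introduces generalized capillary bodies and proves uniqueness and stability for arbitrary $\A$. In Section \ref{s4} we reflect a solution in the wall and obtain its regularity from optimal transport. The key point is that the transport map determines the normal of the contact line, so regularity of the map improves regularity of its domain. Section \ref{s5} proves the existence theorems. Section \ref{s6} proves the non-existence theorems. Its main construction intersects two horizontal translates of a solution. When $\A$ is not convex, the resulting ridge violates the contact condition, and by stability no nearby datum is solvable.

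\section{Preliminary}\label{s2}

\subsection{The Gauss image of the capillary Wulff shape}
For $x'\ne0$, the function $t\mapsto F(x',t)+\omega_0t$ has positive second derivative and tends to $+\infty$ as $|t|\to\infty$. Let $\phi(x')$ be its minimum point, and put $\phi(0)=0$. Then $\phi$ is positively $1$-homogeneous and smooth away from the origin, and
\[
\Gamma=\{x:x_{n+1}\ge\phi(x')\}.
\]
In particular $E\in\inte\A$, $-E\notin\A$, and $E$ is transversal to $\partial\Gamma\setminus\{0\}$. Since $n\ge2$, the set $\A$ is convex if and only if $D^2\phi\ge0$ on $\R^n\setminus\{0\}$. In the isotropic case $\phi(x')=\cot\theta\,|x'|$.

\begin{lemma}\label{lem:conv}
The set $\A$ is convex if and only if $(\hat h_{\alpha\beta})\ge0$ on $\partial\cc$.
\end{lemma}
\begin{proof}
Let $\widetilde F$ be the support function of $\widetilde\W=\W+\omega_0E^F$, and put $\Phi=\frac12(\widetilde F^0)^2$. At $z\in\partial\cc$, take a $D^2\Phi$-orthonormal frame $\tilde e_1,\dots,\tilde e_n$ of $T_z\cc$ in which $\tilde e_n$ is the outward conormal. By \cite[Proposition 4.7 and its proof]{DGLL},
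\[
\hat h_{\alpha\beta}=-\tfrac12D^3\Phi(\tilde e_\alpha,\tilde e_\beta,\tilde e_n),\qquad \alpha,\beta<n.
\]
The map $D\Phi$ is a $1$-homogeneous diffeomorphism of $\R^{n+1}\setminus\{0\}$. It sends each point of $\widetilde\W$ to a positive multiple of its outer normal, so it parametrizes $\partial\Gamma\setminus\{0\}$ by $\R^n\setminus\{0\}$.

The vector $\tilde e_n$ is $D^2\Phi$-orthogonal to $z,\tilde e_1,\dots,\tilde e_{n-1}$, which span $\R^n$. Hence it is a Euclidean normal of $\partial\Gamma$ at $D\Phi(z)$. It points outward, because it has positive inner product with the outward vector $D^2\Phi\,\tilde e_n$. The second fundamental form of $\partial\Gamma$ with respect to the inner normal is therefore $-D^3\Phi(\cdot,\cdot,\tilde e_n)/|\tilde e_n|$. This form annihilates $z$ and equals $2\hat h_{\alpha\beta}/|\tilde e_n|$ in the remaining directions.
\end{proof}

\subsection{The equation for the Euclidean support function}
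The map $\xi(x)=DF(x)+\omega_0E^F$ is a diffeomorphism from $\A$ to $\cc$. Put
\[
h=F\cdot(\hat s\circ\xi),\qquad g=F^{1-p}\det A_F\cdot(f\circ\xi).
\]
Extend $h$ and $g$ to $\Gamma\setminus\{0\}$ homogeneously, with degrees $1$ and $-(n+1+p)$. The position vector $\mathring\nabla\hat s+\hat s\hat\xi$ equals $Dh$, and the matrix in \eqref{P} has the eigenvalues of $A_F^{-1}(\nabla^2h+h\sigma)$, see \cite{Xia} and \cite[Lemma 3.3]{DGLL}. Since $\ip{\hat\xi}E=-\omega_0$ on $\partial\cc$, problem \eqref{P} is equivalent to
\begin{equation}\label{Ph}
\det(\nabla^2h+h\sigma)=gh^{p-1}\ \text{ in }\A,\qquad \partial_{n+1}h=0\ \text{ on }\partial\A,
\end{equation}
with $\nabla^2h+h\sigma>0$. Moreover $G(\hat\xi)(\hat\xi,E_\alpha)=x_\alpha/F$ and $d\mu_F=F\det A_F\,d\sigma$, so \eqref{bal} becomes $\int_\A x'g\,d\sigma=0$.

The correspondence between $f$ and $g$ preserves H\"older classes, $L^q$ topologies and the symmetries in Theorem \ref{thm:ex}. From now on we work with $g$. In a chart $u(y)=h(x_0+y)$, where $x_0\in\Sn$ and $y\perp x_0$, the equation reads
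\begin{equation}\label{chart}
\det D^2u=g(x_0+y)\,u^{p-1}.
\end{equation}
Solvable data always exist: the choice $h=\widetilde F$ solves \eqref{Ph} with $g=\widetilde F^{1-p}\det A_F$.

\subsection{Convex bodies and Monge--Amp\`ere equations}
A convex body is a compact convex set with interior points. We write $V$ for volume and $N(K,z)$ for the normal cone of $K$ at $z$. The following facts are in \cite{Sch}.

The measure $S_K$ depends weakly continuously on $K$. It satisfies $\int x\,dS_K=0$ and is not concentrated on a closed hemisphere. We have $(n+1)V(K)=\int h_K\,dS_K$, and Minkowski's inequality
\begin{equation}\label{mink}
\frac1{n+1}\int h_L\,dS_K\ge V(K)^{\frac n{n+1}}V(L)^{\frac1{n+1}}
\end{equation}
holds, with equality only if $K$ and $L$ are homothetic. Consequently $K$ is the intersection of its supporting half-spaces with normals in $\operatorname{supp}S_K$.

We also use Aleksandrov's lemma. Suppose that $0\in\inte K$, that $S_K$ is concentrated on a closed set $\Xi$, and that $\psi\in C(\Xi)$. For small $|t|$ put
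\[
K_t=\{X:\ip Xx\le h_K(x)+t\psi(x)\text{ for all }x\in\Xi\}.
\]
Then $S_{K_t}$ is concentrated on $\Xi$, and $\frac d{dt}\big|_{t=0}V(K_t)=\int\psi\,dS_K$.

\begin{theorem}[\cite{Sch,CW,HLYZ}]\label{thm:closed}
Let $m$ be a finite Borel measure on $\Sn$ that is not concentrated on a closed hemisphere.
\begin{enumerate}
\item If $\int x\,dm=0$, there is a convex body $M$ with $S_M=m$. It is unique up to translation.
\item If $p>1$, there is a convex body $M\ni0$ with $S_M=\lambda h_M^{p-1}m$ for some $\lambda>0$. It is unique up to dilation, and $0\in\inte M$ if $p\ge n+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Ca1,Ca2}]\label{thm:caf}
If $S_M=\rho\,d\sigma$ with $0<\rho\in C^\gamma(\Sn)$, then $h_M\in C^{2,\gamma}(\Sn)$.
\end{theorem}

\begin{theorem}\label{thm:ot}
Let $\Omega,\Omega^*\subset\R^n$ be bounded open convex sets, and let $0<\rho\in C^\gamma(\overline\Omega)$. Let $v$ be a convex function on $\Omega^*$ whose gradient pushes Lebesgue measure forward to $\rho\,dy$. Let $u$ be its Legendre transform.
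\begin{enumerate}
\item \textup{(\cite{Ca4})} $Dv$ and $Du$ extend to mutually inverse H\"older continuous maps between $\overline{\Omega^*}$ and $\overline\Omega$.
\item \textup{(\cite[Theorem 1.2]{CT}; see \cite{CLW} for $C^{1,1}$ domains)} If both boundaries are $C^{1,\beta}$ with $0<\beta<1$, then $u\in C^{2,\min(\beta,\gamma)}(\overline\Omega)$ and $\det D^2u=\rho$.
\end{enumerate}
\end{theorem}

\section{Generalized $\omega_0$-capillary convex bodies}\label{s3}

In this section $\A$ need not be convex.

\subsection{Generalized bodies and classical solutions}
For $K\subset\HS$, let $B_K=K\cap\R^n$ be the wetted region. Its interior and boundary are taken in $\R^n$.

\begin{definition}\label{def:gen}
A convex body $K\subset\HS$ is a generalized capillary body if every supporting hyperplane of $K$ with outer normal in $\partial\A$ meets $B_K$.
\end{definition}

If $K\subset\HS$ and $B_K\ne\emptyset$, then $t\mapsto h_K(x',t)$ is non-decreasing and tends to $h_{B_K}(x')$ as $t\to-\infty$. Hence a convex body $K$ is a generalized capillary body if and only if
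\begin{equation}\label{gen}
h_K(x',t)=h_K(x',\phi(x'))\qquad\text{for all }x'\in\R^n,\ t\le\phi(x').
\end{equation}
This condition is preserved by dilations, horizontal translations and Hausdorff limits. It has two further consequences. First, $h_K>0$ on $\A$ if and only if $0\in\inte B_K$. Second, the support sets of $K$ in directions outside $\A\cup\{-E\}$ lie in $\partial B_K$, so $S_K$ is concentrated on $\A\cup\{-E\}$.

\begin{lemma}\label{lem:body}
A solution $h$ of \eqref{Ph} extends to the support function of a generalized capillary body $K$, and $S_K|_\A=\det(\nabla^2h+h\sigma)\,d\sigma$. The function $h_{B_K}$ is $C^2$ on $\R^n\setminus\{0\}$. For $a\in\R^n\setminus\{0\}$,
\begin{equation}\label{normal}
N\big(K,Dh_{B_K}(a)\big)=\{(sa,t):s\ge0,\ t\le s\phi(a)\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $b(x')=h(x',\phi(x'))$. Define $H=h$ on $\Gamma$ and $H(x)=b(x')$ off $\Gamma$. The boundary condition gives $(Db(x'),0)=Dh(x',\phi(x'))$. So $b$ is $C^2$ away from $0$, and $H$ is locally $C^{1,1}$ off the ray $\{-tE:t\ge0\}$.

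For $\zeta\in\R^n$, the vector $Y=(\zeta,\ip{D\phi}\zeta)$ is tangent to $\partial\Gamma$. Differentiating the boundary condition gives $D^2h(Y,E)=0$. Hence
\[
D^2b(\zeta,\zeta)=D^2h(Y,Y),
\]
which is positive unless $\zeta$ is parallel to $x'$. Thus $D^2H\ge0$ almost everywhere, and $H$ is convex along every line that misses the ray. These lines are dense because $n+1\ge3$. Since $H$ is continuous, it is convex.

Therefore $H=h_K$ for a compact convex set $K$ satisfying \eqref{gen}, and $b=h_{B_K}$. The formula for $S_K$ is standard on $\inte\A$, and it shows that $K$ has interior points. Also $S_K(\partial\A)=0$, since the corresponding support points lie in $\partial B_K$.

Finally let $z=Db(a)$. The function $t\mapsto H(x',t)$ is strictly increasing for $t\ge\phi(x')$. So $H(x',t)=\ip z{x'}$ holds exactly when $t\le\phi(x')$ and $b(x')=\ip z{x'}$. By the positivity of $D^2b$ just proved, the last equality means that $x'=sa$ with $s\ge0$. This proves \eqref{normal}.
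\end{proof}

For $p\ge1$, a solution of \eqref{Ph} is thus a generalized solution for $\mu=g\,d\sigma$, after a horizontal translation if $p=1$.

\subsection{Uniqueness and stability}
Let $p\ge1$, and let $\mathcal K_0$ be the class of convex bodies $L$ with $0\in L\subset\HS$. For a finite measure $\mu$ on $\A$, put
\[
J_\mu(L)=V(L)^{-\frac p{n+1}}\int_\A h_L^p\,d\mu .
\]
We call $K\in\mathcal K_0$ \emph{critical} for $\mu$ if
\[
S_K=\lambda h_K^{p-1}\mu+c\,\delta_{-E}\qquad\text{for some }\lambda>0,\ c\ge0.
\]
Generalized solutions and their dilates are critical. However, a critical body is not required to satisfy the contact condition \eqref{gen}. The next lemma is the half-space form of Lutwak's $L_p$ Minkowski inequality \cite{Lut}.

\begin{lemma}\label{lem:min}
If $K$ is critical for $\mu$, then $J_\mu(K)\le J_\mu(L)$ for all $L\in\mathcal K_0$. Equality implies $L=sK+w$ with $s>0$ and $w\in\R^n$, and then $w=0$ if $p>1$.
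\end{lemma}
\begin{proof}
Since $h_K(-E)=h_L(-E)=0$, inequality \eqref{mink} and H\"older's inequality give
\[
\Big(\frac{V(L)}{V(K)}\Big)^{\frac1{n+1}}\le\frac{\int h_L\,dS_K}{\int h_K\,dS_K}=\frac{\int h_Lh_K^{p-1}\,d\mu}{\int h_K^p\,d\mu}\le\Big(\frac{\int h_L^p\,d\mu}{\int h_K^p\,d\mu}\Big)^{\frac1p}.
\]
Equality forces $L=sK+w$. The vector $w$ is horizontal because both bodies rest on the wall. If $p>1$, equality in H\"older's inequality gives $h_L=sh_K$ $\mu$-almost everywhere. Then $S_K$ is concentrated on $w^\perp$, so $w=0$.
\end{proof}

The measure $h_K^{1-p}S_K$ is homogeneous of degree $n+1-p$ in $K$. Hence Lemma \ref{lem:min} proves all the uniqueness statements in Theorems \ref{thm:ex} and \ref{thm:meas}.

\begin{lemma}\label{lem:stab}
Let $L$ be critical for $\mu$. Let $\mu_j\to\mu$ weakly, and let $K_j$ be critical for $\mu_j$ with $V(K_j)=1$. Then a subsequence of $K_j$ converges to $sL+w$, with $s,w$ as in Lemma \ref{lem:min}. In particular, if every $\mu_j$ admits a generalized solution, then $L$ is a generalized capillary body.
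\end{lemma}
\begin{proof}
The measure $S_L$ is not concentrated on a closed hemisphere, so $\mu$ satisfies \eqref{nondeg}. By compactness there is $c>0$ such that $\int\ip wx_+^p\,d\mu_j\ge c$ for all unit vectors $w\in\HS$ and all large $j$. For $X\in K_j$ we have $h_{K_j}\ge\ip X\cdot_+$. Therefore
\[
c|X|^p\le J_{\mu_j}(K_j)\le J_{\mu_j}(L)\longrightarrow J_\mu(L).
\]
A subsequence thus converges to a body $K\in\mathcal K_0$ of volume one, and $J_\mu(K)\le J_\mu(L)$. The first assertion follows from the equality case of Lemma \ref{lem:min}. The second follows because \eqref{gen} passes to the limit.
\end{proof}

\section{The regularity of solutions for a convex Gauss image}\label{s4}

In this section and the next, $\A$ is convex.

\subsection{Normalization and reflection}\label{s41}
The function $\phi$ is the support function of a compact convex set $P\subset\R^n$. It is differentiable away from $0$, so every support set of $P$ is a point. Hence $P$ is a single point or has interior points. Let $z_P$ be its centroid. Then $\phi-\ip{z_P}\cdot$ is either identically zero or positive away from $0$.

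The shear $TX=(X'+X_{n+1}z_P,X_{n+1})$ preserves volume and the half-space, and it fixes the wall pointwise. We have $h_{TK}=h_K\circ T^t$, and
\[
\int\psi\,dS_{TK}=\int\psi\circ T^{-t}\,dS_K
\]
for every continuous $1$-homogeneous $\psi$. Replace $K$ by $TK$, $\phi$ by $\phi-\ip{z_P}\cdot$ and $g$ by $g\circ T^t$. Replace $\mu$ by the measure that assigns the integral $\int\psi\circ T^{-t}\,d\mu$ to each $p$-homogeneous $\psi$. This preserves \eqref{Ph}, \eqref{Pm}, \eqref{nondeg}, \eqref{gen} and the balancing condition for $p=1$. In the setting of Theorem \ref{thm:ex}(3) we have $z_P=0$, so nothing changes.

We may therefore assume that one of the following holds.
\begin{itemize}
\item[(H)] $\phi\equiv0$, and $\A$ is the upper hemisphere.
\item[(P)] $\phi>0$ away from $0$. Then $\Omega=\{\phi<1\}$ is a smooth bounded convex domain containing $0$, and $\Gamma$ is the cone over $\overline\Omega\times\{1\}$.
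\end{itemize}
In case (P), with $u(y)=h(y,1)$, problem \eqref{Ph} reads
\begin{equation}\label{Pu}
\det D^2u=g(y,1)u^{p-1}\ \text{ in }\Omega,\qquad u-\ip y{Du}=0\ \text{ on }\partial\Omega .
\end{equation}

Let $R$ be the reflection in the wall. Put $\A^\sharp=\A\cup R\A$ and $\mu^\sharp=\mu+R_\#\mu$. Since $\A$ lies in the closed upper hemisphere, $\mu^\sharp$ determines $\mu$. Let $\mathcal M$ be the class of $R$-invariant convex bodies $M$ for which $S_M$ is concentrated on $\A^\sharp$.

\begin{lemma}\label{lem:half}
If $M\in\mathcal M$, then $K=M\cap\HS$ is a generalized capillary body. Moreover $h_K=h_M$ on $\A$, and $(S_K|_\A)^\sharp=S_M$.
\end{lemma}
\begin{proof}
The two identities follow from the symmetry of $M$. So does the equality $h_K(x',0)=h_{B}(x')$, where $B=B_K$. This settles case (H).

In case (P), put $u(y)=h_M(y,1)$ and $v(z)=\max_{y\in\overline\Omega}\big(\ip yz-u(y)\big)$. The body $M$ is the intersection of its supporting half-spaces with normals in $\A^\sharp$. Hence
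\begin{equation}\label{graph}
M=\{(z,t):|t|\le-v(z)\},\qquad B=\{v\le0\},\qquad \inte B=\{v<0\}.
\end{equation}
Since $\min v<0$, every non-zero $a\in\R^n$ is a positive multiple of some $y\in\partial v(z)\subset\overline\Omega$, where $z\in\partial B$ is a point at which $a$ is an outer normal. Then $u(y)=\ip yz-v(z)=h_B(y)$. As $\phi(y)\le1$,
\[
h_B(y)\le h_K(y,\phi(y))\le h_K(y,1)=h_B(y).
\]
By homogeneity, $h_K(a,\phi(a))=h_B(a)$, as required.
\end{proof}

\subsection{$C^{2,\gamma}$ regularity up to the boundary}

\begin{proposition}\label{prop:reg}
Let $p\in\R$ and $0<g\in C^{k,\gamma}(\A)$. Suppose that $M\in\mathcal M$ satisfies $S_M=(gh_M^{p-1}\,d\sigma)^\sharp$, and that $p=1$ or $h_M>0$ on $\A$. Then $h_M|_\A$ belongs to $C^{k+2,\gamma}(\A)$ and is a solution of \eqref{Ph}.
\end{proposition}
\begin{proof}
Write $h=h_M$. Since $h$ is Lipschitz, $gh^{p-1}$ is a positive $C^\gamma$ function on $\A$. We first treat $k=0$.

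In case (H), the even reflection of $gh^{p-1}$ belongs to $C^\gamma(\Sn)$. So $h\in C^{2,\gamma}(\Sn)$ by Theorem \ref{thm:caf}. The boundary condition holds by symmetry.

In case (P), let $u,v,B$ be as in \eqref{graph}. Then $u(y)=\max_{z\in B}(\ip yz-v(z))$. Over almost every $z\in B$, the graph of $-v$ has unit normal $x=(Dv,1)/\sqrt{1+|Dv|^2}$, and $dz=x_{n+1}\,d\mathcal H^n$. For continuous $\psi$ we get
\[
\int_B\psi(Dv)\,dz=\int_\A\psi\Big(\frac{x'}{x_{n+1}}\Big)x_{n+1}gh^{p-1}\,d\sigma=\int_\Omega\psi\,\rho\,dy,\qquad \rho(y)=g(y,1)u^{p-1}.
\]
Theorem \ref{thm:ot}(1), with $\Omega^*=\inte B$, shows that $Dv$ extends to a homeomorphism $B\to\overline\Omega$ of class $C^\delta$ for some $\delta\in(0,1)$. Its inverse is $Du$, and it maps $\partial B$ onto $\partial\Omega$.

Let $z\in\partial B$. Then $v(z)=0$, so $\ip{Dv(z)}{w-z}\le v(w)\le0$ for all $w\in B$. Also $|Dv(z)|\ge\operatorname{dist}(0,\partial\Omega)>0$. Hence
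\begin{equation}\label{nu}
z\longmapsto Dv(z)/|Dv(z)|
\end{equation}
is a $C^\delta$ field of outer unit normals on $\partial B$. Locally $\partial B$ is the graph of a convex function, and a convex function whose subdifferential has a continuous selection is differentiable. So $\partial B$ is of class $C^{1,\delta}$.

Theorem \ref{thm:ot}(2) now gives $u\in C^2(\overline\Omega)$ and $\det D^2u=\rho$. Thus $D^2u$ is uniformly positive definite, and $Dv$ is Lipschitz. By \eqref{nu}, $\partial B$ is of class $C^{1,1}$. A second application of Theorem \ref{thm:ot}(2) gives $u\in C^{2,\gamma}(\overline\Omega)$. On $\partial\Omega$ we have $u-\ip y{Du}=-v(Du)=0$. This is \eqref{Pu}.

In both cases the equation is now uniformly elliptic with a $C^{2,\gamma}$ solution. The boundary condition is linear and oblique, with smooth coefficients on a smooth boundary. The result for $k\ge1$ follows from difference quotients and the Schauder estimates for oblique problems \cite[Section 6.7]{GT}.
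\end{proof}

\section{Proof of Theorems \ref{thm:ex} and \ref{thm:meas} (existence)}\label{s5}

We keep the normalization of Section \ref{s41}. Uniqueness was proved after Lemma \ref{lem:min}.

\subsection{The case $p\ge1$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:meas}}]
If $K$ is a generalized solution, then $S_K=\lambda h_K^{p-1}\mu+c\delta_{-E}$. This measure has barycentre $0$ and is not concentrated on a closed hemisphere. So the conditions are necessary.

Conversely, \eqref{nondeg} and symmetry imply that $\mu^\sharp$ is not concentrated on a closed hemisphere. If $p=1$, then also $\int x\,d\mu^\sharp=0$. Let $M$ be the body given by Theorem \ref{thm:closed} for $m=\mu^\sharp$. If $p=1$, place its centroid at the origin. If $p\ne n+1$, a dilation makes $\lambda=1$. By uniqueness $RM=M$, so $M\in\mathcal M$. By Lemma \ref{lem:half}, $M\cap\HS$ is a generalized solution.
\end{proof}

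\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex} for $p\ge1$}]
The measure $\mu=g\,d\sigma$ satisfies \eqref{nondeg}, because $E\in\inte\A$. In case (3) with $p=1$, the vector $\int x'g\,d\sigma$ is fixed by $\G$ and so vanishes. Let $M$ be the body constructed above.

If $p\ge n+1$, then $0\in\inte M$ by Theorem \ref{thm:closed}. In case (3), uniqueness shows that $M$ is invariant under $\G$ and $R$. Its centroid is then the origin, so again $0\in\inte M$. In all cases Proposition \ref{prop:reg} applies, with $\eta g$ in place of $g$ if $p=n+1$.
\end{proof}

\subsection{The case $-n-1<p<1$}
We adapt the min-max scheme of Chou and Wang \cite{CW} to the class $\mathcal M$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex} for $p<1$}]
In case (4), let $\G$ be the trivial group. By scaling we may assume $\int_\A g\,d\sigma=1$. Let $\mathcal M_1$ be the set of $\G$-invariant bodies in $\mathcal M$ of volume one. It contains a dilate of $\{X:\ip Xx\le1\text{ for all }x\in\A^\sharp\}$, and it is closed under Hausdorff limits.

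Put $\Theta(s)=s^p/p$, or $\Theta(s)=\log s$ if $p=0$. This function is increasing and concave. For $M\in\mathcal M$ and $z\in\inte B_M$, where $B_M=M\cap\R^n$, define
\[
\mathcal E(M,z)=\int_\A\Theta\big(h_M-\ip zx\big)g\,d\sigma,\qquad \mathcal E(M)=\sup_z\mathcal E(M,z).
\]
Note that $\mathcal E(M)\le\Theta(\operatorname{diam}M)<\Theta(+\infty)$.

\smallskip\noindent\textbf{Step I: $\mathcal E$ has a minimizer in $\mathcal M_1$.}
Take a minimizing sequence $M_j$. The centroids lie in the wall, and we move them to $0$. In case (3) they are already there. By John's lemma there are ellipsoids $Z_j$ centred at $0$ with $Z_j\subset M_j\subset C_nZ_j$. Let $r_jw_j$, with $|w_j|=1$, be a longest semi-axis of $Z_j$. Then $h_{M_j}\ge r_j|\ip{w_j}x|$.

Suppose that $r_j\to\infty$ along a subsequence. If $p\ge0$, this gives $\mathcal E(M_j,0)\to\infty$. If $p<0$, it gives $h_{M_j}^p\to0$ in measure, while
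\[
\int_{\Sn}h_{M_j}^{-n-1}\,d\sigma\le\int_{\Sn}h_{Z_j}^{-n-1}\,d\sigma=\frac{c_n}{V(Z_j)}\le C.
\]
As $-p<n+1$, the functions $h_{M_j}^p$ are uniformly integrable, so $\mathcal E(M_j,0)\to0$. In both cases $\mathcal E(M_j)\to\Theta(+\infty)$, which is impossible for a minimizing sequence.

Thus a subsequence converges to some $M\in\mathcal M_1$. For $z\in\inte B_M$ we have $\mathcal E(M_j,z)\to\mathcal E(M,z)$. Hence $M$ is a minimizer.

\smallskip\noindent\textbf{Step II: $\mathcal E(M,\cdot)$ attains its supremum in $\inte B_M$.}
In case (3) this function is concave and $\G$-invariant. Averaging over $\G$ shows that $z=0$ is a maximum point.

In case (4) we have $p<0$. The function extends to a concave, upper semicontinuous function $B_M\to[-\infty,0)$, so it has a maximum point. Translate this point to $0$, and suppose that $0\in\partial B_M$. Since $M$ is an intersection of half-spaces with normals in $\A^\sharp$, the function $h_M$ vanishes at some $x_0\in\A$. So $h_M\le C|x-x_0|$. As $p-1\le-n$, it follows that $\int_\A h_M^{p-1}g\,d\sigma=\infty$.

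Fix $z_1\in\inte B_M$, and put $h_s=h_M-s\ip{z_1}x$ for $0<s\le1$. Then $h_1\ge c>0$. Treating the sets $\{h_s\le c/2\}$ and $\{h_s>c/2\}$ separately, we find
\[
(1-s)\frac d{ds}\mathcal E(M,sz_1)=\int_\A h_s^{p-1}(h_1-h_s)g\,d\sigma\ge\frac c2\int_\A h_s^{p-1}g\,d\sigma-C.
\]
By Fatou's lemma the right side tends to $+\infty$ as $s\to0$. But a concave function on $[0,1]$ with its maximum at $0$ is non-increasing. This contradiction proves the claim.

\smallskip\noindent\textbf{Step III: the Euler--Lagrange equation.}
Place the maximum point at $0$ and write $h=h_M$. Then $h>0$ and $\int_\A x'h^{p-1}g\,d\sigma=0$. Let $\psi\in C(\A^\sharp)$ be invariant under $\G$ and $R$, and let $M_t$ be the bodies in Aleksandrov's lemma for $\Xi=\A^\sharp$. On $\A$ we have $h_{M_t}\le h+t\psi$. So the concavity of $\Theta$ gives, for every $z\in\inte B_{M_t}$,
\[
\mathcal E(M_t,z)\le\mathcal E(M)+\int_\A h^{p-1}\big(t\psi-\ip zx\big)g\,d\sigma=\mathcal E(M)+tI,
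\]
where $I=\int_\A\psi h^{p-1}g\,d\sigma$.

Let $s_t=V(M_t)^{-1/(n+1)}$, so that $s_tM_t\in\mathcal M_1$. By minimality,
\[
\mathcal E(M)\le s_t^p\big(\mathcal E(M)+tI\big)\quad(p\ne0),\qquad 0\le\log s_t+tI\quad(p=0),
\]
with equality at $t=0$. Differentiating at $t=0$ yields
\[
(n+1)\int_\A\psi h^{p-1}g\,d\sigma=\int_\A h^pg\,d\sigma\cdot\int_{\A^\sharp}\psi\,dS_M .
\]
The measures $S_M$ and $(gh^{p-1}d\sigma)^\sharp$ are invariant under $\G$ and $R$, so they are positive multiples of each other. Since $p\ne n+1$, they agree after a dilation of $M$. Proposition \ref{prop:reg} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:non} and \ref{thm:sharp} (non-existence)}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:non}}]
Let $g$ be any admissible datum that has a solution, and let $K$ be the body given by Lemma \ref{lem:body}. Thus $S_K|_\A=\lambda gh_K^{p-1}\,d\sigma$ for some $\lambda>0$. We have $0\in\inte B_K$, after a horizontal translation if $p=1$. In the even case, Lemma \ref{lem:min} allows us to take $h_K$ even.

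We shall approximate $g$ in $L^q$ by admissible functions, each of which has an $L^1$-neighbourhood containing no datum with a generalized solution. Since solvable data exist, this proves all the assertions.

\smallskip\noindent\textbf{Step I: a body that violates the contact condition.}
Since $\A$ is not convex, there are $a,\zeta\in\R^n$ with $a\ne0$ and $D^2\phi(a)(\zeta,\zeta)<0$. They are linearly independent, because $D^2\phi(a)a=0$. For small $\varepsilon>0$, the points $a_\pm=a\pm\varepsilon\zeta$ satisfy
\[
t_0:=\tfrac12\big(\phi(a_+)+\phi(a_-)\big)<\phi(a).
\]
Put $z_\pm=Dh_{B_K}(a_\pm)\in\partial B_K$. These points are distinct by \eqref{normal}. Define
\[
w=\tfrac12(z_+-z_-),\qquad z=\tfrac12(z_++z_-),\qquad L=(K-w)\cap(K+w).
\]
As $\varepsilon\to0$ we have $w\to0$ and $L\to K$. So for small $\varepsilon$, the body $L$ belongs to $\mathcal K_0$ and $h_L>0$ on $\A$.

The point $z=z_+-w=z_-+w$ lies on the boundary of both translates, and their interiors meet. By \cite[Theorem 2.2.1]{Sch},
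\[
N(L,z)=N(K,z_+)+N(K,z_-).
\]
The only way to write $a$ as a linear combination of $a_+$ and $a_-$ is $a=\frac12(a_++a_-)$. So \eqref{normal} shows that $(a,t)\in N(L,z)$ if and only if $t\le t_0$. Consequently
\[
h_L(a,t_0)=\ip za<h_L(a,\phi(a)).
\]
This contradicts \eqref{gen}. Hence $L$ is not a generalized capillary body.

\smallskip\noindent\textbf{Step II: $L$ is critical for a datum close to $g$.}
Almost every $X\in\partial L$ has a unique outer unit normal $x$. Such a point lies on $\partial(K-w)$ or on $\partial(K+w)$, and $x$ is the normal of that translate at $X$. In the first case, $X\in K+w$ gives
\[
h_K(x)-\ip wx=\ip Xx\le h_K(x)+\ip wx,
\]
so $\ip wx\ge0$. In the second case $\ip wx\le0$. Thus each normal outside $w^\perp$ receives area from only one translate. Since $S_K(w^\perp\setminus\{-E\})=0$, we conclude that $S_L\le S_K$ on $\Sn\setminus\{-E\}$.

Write $S_L|_\A=\chi\,S_K|_\A$ with $0\le\chi\le1$. Then
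\[
S_L=\lambda h_L^{p-1}g_L\,d\sigma+c\,\delta_{-E},\qquad g_L=\chi\,(h_K/h_L)^{p-1}g .
\]
So $L$ is critical for $g_L\,d\sigma$.

The closed sets $\A$ and $\{-E\}$ are disjoint, so weak convergence gives $S_L(\A)\to S_K(\A)$ as $\varepsilon\to0$. Hence $\chi\to1$ in $L^1$, and therefore in $L^q$. Also $h_K/h_L\to1$ uniformly on $\A$. It follows that $g_L\to g$ in $L^q$. If $p=1$, then $\int x'g_L\,d\sigma=0$, since $S_L$ has barycentre $0$. In the even case $g_L$ is even.

\smallskip\noindent\textbf{Step III: conclusion.}
Fix a small $\varepsilon$. By Step I and Lemma \ref{lem:stab}, there is $\delta>0$ such that no $\tilde g\ge0$ with $\|\tilde g-g_L\|_{L^1}<\delta$ admits a generalized solution.

Approximate $g_L$ in $L^q$ by smooth positive functions $g_j$, taken even in the even case. If $p=1$, replace $g_j$ by $(1+\ip{c_j}{x'})g_j$, where $c_j\in\R^n$ solves
\[
\Big(\int_\A x'\otimes x'\,g_j\,d\sigma\Big)c_j=-\int_\A x'g_j\,d\sigma .
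\]
The matrices converge to a positive definite matrix and the right sides tend to $0$. So $c_j\to0$, and $c_j=0$ in the even case. For large $j$ the resulting functions are admissible and lie within $L^1$-distance $\delta/2$ of $g_L$. Letting first $j\to\infty$ and then $\varepsilon\to0$ gives the required approximation of $g$.
\end{proof}

For Remark \ref{rk:lens}, take $K$ to be the convex hull of the spherical cap $\cc$, with $a=E_2$ and $\zeta=E_1$. Then $t_0<\phi(a)$ for all values of the parameter, and $w$ can be any vector $\varepsilon E_1$ with $0<\varepsilon<\sin\theta$. The body $L$ is a lens cut by the wall, and $g_L$ is the indicator function of $\{|x_1|>\varepsilon\}$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
(1) We use as a barrier the degenerate radial profile known from the closed problem \cite{CW,HLYZ}.

Fix $x_0\in\inte\A\setminus\{E\}$. Choose $w$ with $w_{n+1}>0$ and $\ip w{x_0}<0$. Let $L\in\mathcal K_0$ be the convex hull of $0$ and a small ball around $w$. Then $h_L=0$ on a neighbourhood $U\subset\inte\A$ of $x_0$. Take $0\le\chi\in C_c^\infty(U)$ with $\chi=1$ near $x_0$, and put $g=1+\Lambda\chi$. Below, constants do not depend on $\Lambda>0$.

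Suppose that a solution exists. Dilate it so that its body $K$ has volume one. Then $h=h_K$ solves \eqref{Ph} with $\lambda g$ in place of $g$, where $\lambda\int h^pg\,d\sigma=n+1$. Since $h_L=0$ on $U$, Lemma \ref{lem:min} gives
\[
\int_\A h^p\,d\sigma\le\int_\A h^pg\,d\sigma\le J_{g\,d\sigma}(L)=J_{d\sigma}(L).
\]
Hence $\lambda\ge c>0$. Also $h\le C$, by the argument in the proof of Lemma \ref{lem:stab}. In the chart \eqref{chart} at $x_0$ we obtain
\[
0<u\le C,\qquad \det D^2u\ge c\Lambda u^{p-1}\qquad\text{for }|y|\le r,
\]
with $r>0$ fixed.

Let $\beta=2n/(n+1-p)>2$ and $\bar u=A|y|^\beta$, where $A^{n+1-p}\beta^n(\beta-1)=c\Lambda$. Then $\det D^2\bar u=c\Lambda\bar u^{p-1}$. For large $\Lambda$ we have $\bar u\ge u$ on $|y|=r$, whereas $u(0)>0=\bar u(0)$. So $u-\bar u$ has a positive interior maximum. At that point
\[
c\Lambda u^{p-1}\le\det D^2u\le\det D^2\bar u=c\Lambda\bar u^{p-1},
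\]
which contradicts $u>\bar u$. Thus there is no solution for large $\Lambda$.

Now let $\A$ be convex. Let $g$ have a solution $K$, and let admissible $g_j$ tend to $g$ in $L^1$. Let $K_j$ be the generalized solutions constructed in Section \ref{s5}. By Lemma \ref{lem:stab}, after normalizing the volumes, $K_j\to K$. So $h_{K_j}>0$ on $\A$ for large $j$, and Proposition \ref{prop:reg} shows that $K_j$ gives a solution. The set of solvable data is therefore open. It is non-empty by Section \ref{s2}.

(2) We may assume that we are in case (P) of Section \ref{s41}. Take $g=x_{n+1}^{-(n+1+p)}$, so that $g(y,1)=1$. If $F$ is even, then $z_P=0$ and this datum is even.

Suppose that $u>0$ solves \eqref{Pu}, and let $K$ be the corresponding body. Apply the divergence theorem on $K$ to the vector fields $X$ and $X_{n+1}E$. The wall contributes nothing, and we get
\[
(n+1)V(K)=\int_\Omega u^p\,dy,\qquad V(K)=\int_\Omega\big(u-\ip y{Du}\big)u^{p-1}\,dy .
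\]
Hence $\int_\Omega u^{p-1}\ip y{Du}\,dy=\frac n{n+1}\int_\Omega u^p\,dy$. With $\nu_\Omega$ the outer normal of $\Omega$, it follows that
\[
0<\int_{\partial\Omega}u^p\ip y{\nu_\Omega}\,d\mathcal H^{n-1}=\int_\Omega\operatorname{div}(u^py)\,dy=\frac{n(n+1+p)}{n+1}\int_\Omega u^p\,dy .
\]
This forces $p>-n-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Sufficiency follows from Theorem \ref{thm:ex}, with $\G=\{\pm I\}$ for even data and $1<p<n+1$. Convexity of $\A$ is necessary in both parts by Theorem \ref{thm:non}. The condition $p\notin(1,n+1)$ is necessary in part (1) by Theorem \ref{thm:sharp}(1).
\end{proof}

\end{document}
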